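\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mlog}{\mathcal{M}^{\log}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oN}{\overline{N}}

\begin{document}

\title{Logarithmic Stable Maps by Explicit Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
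We give a short proof of B.~Kim's theorem that log stable maps to
semi-stable targets of the form $xy=0$ form an algebraic stack with a
perfect obstruction theory, proper whenever the stack of underlying maps
is. The main observation is that admissibility at a node is the equality
of two relative Cartier divisors. It leads to explicit equations for both
stacks. We also deduce Kim's smooth compactification of the space of maps
from elliptic curves to projective space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A map from a nodal curve to a variety with double locus $x=y=0$ is
admissible, in the sense of \cite{HM, Li}, if it meets that locus only at
nodes $uv=0$ and has the form $x=u^l$, $y=v^l$ there. Kim \cite{Kim} put
log structures on such maps and obtained a moduli stack whose obstruction
theory resembles that of ordinary stable maps. His proof uses Olsson's
algebraic stack of log structures \cite{O2}, the log cotangent complex
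\cite{O3}, J.~Li's theorem that admissibility is a locally closed condition
\cite{Li}, a lemma of F.~Kato on coordinates at a node \cite{FK}, and a
valuative criterion. We prove his theorem without any of these.

Fix an algebraically closed field $\mathbf k$ of characteristic zero and a
$\mathbf k$-scheme $\Lambda$ of finite type. Let $\cB$ be an algebraic
stack, smooth over $\Lambda$, of log FM type spaces $W/S$ with a map to a
fixed scheme $X$, and let $\mathcal U$ be its universal family. Write
\[
\cM=\overline M_{g,n}(\mathcal U/\cB),\qquad
\Mlog=\overline M^{\log}_{g,n}(\mathcal U/\cB)
\]
for the stacks of stable admissible maps and of log stable maps. Section
\ref{basics} recalls the definitions.

\medskip
\noindent{\bf Main Theorem A.} {\em The stacks $\cM$ and $\Mlog$ are
algebraic, and $\Mlog$ carries a perfect obstruction theory over $\Lambda$.
The forgetful morphism $\Mlog\to\cM$ is finite and surjective. In
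particular, $\Mlog$ is a proper DM stack over $\Lambda$ whenever $\cM$ is,
and the same holds for each fixed curve class.}
\medskip

The proof starts from one identity. If $xy=c(uv)^l$ and $y+u^l$ is a
nonzerodivisor, then
\[
x=au^l,\quad ay=cv^l
\qquad\Longleftrightarrow\qquad
x+cv^l=a\,(y+u^l).
\]
Admissibility therefore says that two divisors, finite and flat over the
base, are equal. This gives equations for $\cM$ and determines the unit $c$
at each node. The log structures on a given map are found by extracting
roots of monomials in these units and in the smoothing parameters, which
gives finiteness. Finally, $a$ is a free coordinate on a smooth space over
the curve. Log maps are sections of that space, so the classical
obstruction theory applies.

Kim's second theorem is an application to the stack $\fX$ of
Fulton--MacPherson (FM) spaces of a smooth projective variety $X$.

\medskip
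\noindent{\bf Main Theorem B.} {\em For each class $\beta\neq0$, the
elliptic log stable maps to chain type FM spaces of $X$ form a proper DM
stack $\overline M_1^{\log,\,\mathrm{ch}}(\fX^+/\fX,\beta)$ over
$\mathbf k$ with a perfect obstruction theory. It is smooth if $X=\PP^r$.}
\medskip

Here we show that a degenerating family has exactly one suitable last
screen. The intermediate screens are then supplied by Li's properness
theorem for a fixed degeneration, which is used only for this application.

\subsection{Remarks}
The minimality condition printed in \cite{Kim} overlooks curves that miss a
component of the singular locus of the target. Molcho and Routis
\cite[Remark 1]{MR} pointed this out and amended it; compare also
\cite[\S2.3]{Chen}. We use the amended condition. Subsection \ref{printed}
treats the printed one as well: algebraicity and the obstruction theory hold
unchanged, we determine exactly when properness holds, and we give an
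example where it fails. Main Theorem B is not affected.

Several of the ideas below come from earlier work. The log treatment of
admissible covers is due to Mochizuki \cite{Mo}. Gross and Siebert
\cite[\S6]{GS} pass from Li's stack to its saturation, and our equations
\eqref{fiber} are an explicit form of that operation. For expanded pairs,
finiteness of the forgetful morphism is \cite[Lemma 2]{MR}, where
quasi-finiteness and representability are checked and Kim's theorem is taken
as known. The toric charts of \ref{base} are of the kind used in
\cite{KK, O2}. Abramovich, Marcus and Wise \cite{AMW} avoid the log
cotangent complex, for smooth pairs and two-component degenerations, by
working over a stack of maps to a universal target. Section \ref{ob} is
their idea, with that stack replaced by explicit charts. Wise \cite{Wise}
proves much more general representability theorems for log morphisms, which
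we do not need. The vanishing argument at the end of Section \ref{chain} is
Kim's, with one Euler sequence in place of three. We have not seen the
description of admissibility by divisors elsewhere.

\subsection{Conventions}
Schemes are locally noetherian over $\Lambda$. Points are geometric points
and stalks are \'etale stalks, except for the sets $\Sigma$ in Section
\ref{chain}. As in \cite{Kim}, algebraic stacks have finitely presented
diagonal. Log structures are fine and written additively, with
$\oN=N/\co^\times$. A unit $c$ is written $\log c$ when viewed in $N$.

We use K.~Kato's chart lemma \cite[Lemma 2.10]{KK}: if $G$ is a finitely
generated abelian group and $G\to N_s^{gp}$ induces a surjection onto
$\oN_s^{gp}$, then the inverse image of $N_s$ in $G$ is a chart near $s$.
Apart from the definitions, the other inputs to Main Theorem A are
Grothendieck's scheme of morphisms and ordinary deformation theory
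\cite{Ill, BF}.

\section{Basics on Sources, Targets and Maps}\label{basics}

This section fixes the definitions, which are those of
\cite[\S\S3--5]{Kim}.

\subsection{Coordinates}\label{coord}
Let $\fM$ be the stack of $n$-pointed prestable curves $C/S$ of genus $g$.
A {\em log FM type space} is a proper flat family $W/S$, projective \'etale
locally on $S$, whose fibers are \'etale locally of the form $xy=0$, and
which has a special log structure $(W,M^{W/S})\to(S,N^{W/S})$ in the sense
of \cite{O1}. A prestable curve has such a structure
$(C,M^{C/S})\to(S,N^{C/S})$, to which the markings do not contribute. These
structures commute with base change. We use only their local form, which is
as follows.

For a point $s$ of $S$, let $I$ be the set of components of the singular
locus of $W_s$, and let $J$ be the set of nodes of $C_s$. Near $s$ there are
charts $\NN^I\to N^{W/S}$ and $\NN^J\to N^{C/S}$. We call the images of the
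basis vectors $\log\tau_i$ and $\log t_j$; they lie over functions $\tau_i$
and $t_j$. In any fiber, the singular components of $W$ and the nodes of $C$
correspond to those $\tau_i$ and $t_j$ that vanish.

On the smooth locus, $M^{W/S}$ is the pullback of $N^{W/S}$. Near a point of
the $i$-th singular component it is obtained by adjoining two elements with
the one relation
\[
\log x+\log y=\log\tau_i ,
\]
and there are further functions $z=(z_1,\dots,z_{r-1})$ making $W$ \'etale
over $\Spec\co_S[x,y,z]/(xy-\tau_i)$. The pair $(\log x,\log y)$ is unique
up to order and up to adding $(\log a,-\log a)$ for a unit $a$. The same
holds for $C$ at the node $j$, with $\log u+\log v=\log t_j$. On a smooth
chart of $\fM$, the $t_j$ define a smooth map to $\Aff^J_\Lambda$.

\subsection{Admissibility}
An $S$-morphism $f:C\to W$ is {\em admissible} if each point sent to the
singular locus of $W/S$ is a node near which, after ordering $u$ and $v$
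suitably,
\begin{equation}\label{adm}
x=au^l,\qquad ay=cv^l
\end{equation}
with $l\ge1$, $a\in\co_C^\times$ and $c\in\co_S^\times$. Here we write $x,y$
for $f^*x,f^*y$. The condition does not depend on the choices in
\ref{coord}. Such a node is {\em distinguished}, of {\em contact order} $l$.

We write $J''$ for the set of distinguished nodes and $J'=J\setminus J''$.
A node $j\in J''$ has contact order $l_j$ and maps to the component
$i(j)\in I$. The map is {\em stable} if on every fiber it has finitely many
automorphisms, the target being allowed to move by automorphisms over $X$.

\subsection{Log stability}\label{logdef}
Homomorphisms of log structures $N^{C/S}\to N\leftarrow N^{W/S}$ on $S$
give, by base change, log structures $M_C$ on $C$ and $M_W$ on $W$. A
{\em log prestable map} consists of these data and a morphism
$(C,M_C)\to(W,M_W)$ over $(S,N)$ with admissible underlying map, subject to
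two conditions at each point $s$.
\begin{enumerate}
\item[(i)] $\oN_s$ is free of rank $|I|+|J'|$, and the classes of the
$\log\tau_i$ are positive multiples of distinct basis vectors.
\item[(ii)] ({\em Minimality}) Each basis vector has a positive multiple
among the classes of the $\log t_j$ and $\log\tau_i$, and no proper free
submonoid of $\oN_s$ contains all these classes.
\end{enumerate}
It is {\em log stable} if on every fiber it has finitely many automorphisms.

Condition (i) combines Kim's extended log twisting with his corank
condition. He states the twisting in terms of charts, which exist because
units have roots \'etale locally. In \cite{Kim}, condition (ii) is printed
with the $\log t_j$ alone.

\section{Admissible Maps}

In this section we find equations for $\cM$.

\subsection{Two divisors}

\begin{Lemma}\label{key}
Let $u,v,x,y,a,c$ be elements of a ring, put $t=uv$ and $\tau=xy$, and
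suppose that $h=y+u^l$ is a nonzerodivisor. Then the two equations
\eqref{adm} hold if and only if
\[
\tau=ct^l\qquad\text{and}\qquad x+cv^l=ah .
\]
\end{Lemma}

\begin{proof}
Necessity is clear. If $\tau=ct^l$, then
\[
(x+cv^l)\,u^l=xh,\qquad (x+cv^l)\,y=cv^lh .
\]
Substitute $x+cv^l=ah$ and cancel $h$.
\end{proof}

\subsection{The admissible locus}

\begin{Prop}\label{locus}
Let $f:C\to W$ be any $S$-morphism, and let $s$ be a point at which $f_s$ is
admissible. After replacing $S$ by an \'etale neighborhood of $s$, there are
a closed subscheme $S'\subset S$ and units $c_j$ on $S$, for $j\in J''$,
with the following properties.

1. A base change $f_T$ is admissible if and only if $T\to S$ factors through
$S'$.

2. On $S'$ we have $\tau_{i(j)}=c_jt_j^{l_j}$. The distinguished nodes of a
fiber over $S'$ are the $j\in J''$ with $t_j=0$, and they keep the same
$i(j)$ and $l_j$.

3. At such a node of an admissible $f_T$, the solution $(a,c)$ of
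\eqref{adm} is unique, and $c=c_j$.
\end{Prop}

\begin{proof}
Fix $j\in J''$ and drop the indices. Choose an affine \'etale neighborhood
$U$ of the node on which $u,v,x,y$ are defined, such that $U_s$ has a single
node and \eqref{adm} holds on $U_s$. On $U_s$, each of the functions
$h=y+u^l$ and $x+y$ vanishes only at the node, to order $l$ on both
branches.

A quasi-finite morphism becomes finite after \'etale localization, and a
fiberwise nonzerodivisor cuts out a relative Cartier divisor. After
shrinking $S$ and $U$ we may therefore assume that:
\begin{itemize}
\item each fiber of $U$ has at most one node;
\item $D=V(h)$ and $D'=V(x+y)$ are relative Cartier divisors, finite and
flat of degree $2l$ over $S$;
\item $1,u,\dots,u^{l-1},v,\dots,v^l$ is a basis of $\co_D$ over $\co_S$, as
it is at $s$.
\end{itemize}
Expand $x|_D$ in this basis, and let $-c$ be the coefficient of $v^l$. By
Lemma \ref{key}, $c(s)$ is the constant in \eqref{adm} for $f_s$, so we may
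assume that $c$ is a unit. Define $S'$ by the vanishing, for every
$j\in J''$, of the other $2l-1$ coefficients and of $\tau-ct^l$. It contains
$s$.

Over $S'$ we have $x+cv^l=ah$ for some function $a$, and Lemma \ref{key}
gives \eqref{adm}. The function $a$ is invertible at the node over $s$. Thus
$f_{S'}$ is admissible on an open set containing $C_s$, and its
distinguished nodes in that set come from the neighborhoods $U$. Since $C/S$
is proper, we may shrink $S$ so that this set is all of $C_{S'}$.

Conversely, let $f_T$ be admissible. We may assume that $T$ is strictly
henselian, with closed point $p$. It suffices to find $c'\in\co(T)$ with
$\tau=c't^l$ and $x+c'v^l=0$ on $D_T$, because the basis then forces $c'=c$
and the other coefficients to vanish.

Suppose $\tau(p)\ne0$. Then $u^l=-y$ is a unit in $\co_{D_p}$. The basis
element $v$ is nonzero, so $t(p)=uv\neq0$. Now \eqref{adm} holds on all of
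$U_T$ with $c'=\tau/t^l$ and $a=x/u^l$, and Lemma \ref{key} applies.

Suppose $\tau(p)=0$. Then $x+y=xy=0$ on $D'_p$, so $f$ sends the points of
$D'_p$ to the singular locus. By admissibility $D'_p$ is supported at the
node of $U_p$. The contact order there is half the length of $D'_p$, namely
$l$. So \eqref{adm} holds near this node with some constant $c'$. The
coordinates $u,v$ are not interchanged, since otherwise $h$ would vanish on
the branch $u=0$. Hence $D_p$ has its full length $2l$ at the node, $D_T$ is
local, and Lemma \ref{key} gives the required equations.

This proves 1. The last paragraph also proves 2 and 3, as $a$ is determined
by $x+cv^l=ah$.
\end{proof}

\begin{Cor}\label{underlying}
The stack $\cM$ is algebraic and locally of finite type over $\Lambda$, with
unramified diagonal.
\end{Cor}

\begin{proof}
The stack of all triples $(C,W,f)$ is representable and locally of finite
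type over $\fM\times_\Lambda\cB$, by the existence of the scheme of
morphisms between flat projective families. The admissible maps form a
locally closed substack, by Proposition \ref{locus}. In characteristic zero
a group scheme of finite type over a field is finite exactly when it is
unramified. So the stable maps form the open substack on which the diagonal
is unramified.
\end{proof}

\section{Log Stable Maps}

This section describes the log structures that an admissible map can carry.

\subsection{Types}\label{types}
A {\em type} $\lambda$ on finite sets $(I,J)$ consists of a partition
$J=J'\sqcup J''$, a map $i:J''\to I$, and positive integers $l_j$ for
$j\in J''$. An admissible map has a type at each point of its base.

Put $P=\NN^{I\sqcup J}$, with basis $\epsilon_i,\epsilon_j$. Let $d_i$ be
the least common multiple of the $l_j$ with $i(j)=i$, and let $d_i=1$ if
there are none. Define $\varphi_\lambda:P^{gp}\to\ZZ^{I\sqcup J'}$ by
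\[
\epsilon_i\mapsto d_ie_i,\qquad
\epsilon_j\mapsto \frac{d_{i(j)}}{l_j}\,e_{i(j)}\quad(j\in J''),\qquad
\epsilon_j\mapsto e_j\quad(j\in J').
\]
This map is surjective, since the coefficients on each axis have no common
factor. Its kernel has rank $|J''|$, so the independent elements
\[
\kappa_j=\epsilon_{i(j)}-l_j\epsilon_j\qquad(j\in J'')
\]
span a subgroup of finite index in it.

Given $N^{C/S}\to N\leftarrow N^{W/S}$, we say that $N$ {\em has type
$\lambda$ at $s$} if there is an isomorphism $\oN_s\cong\NN^{I\sqcup J'}$
under which $P\to\oN_s$ becomes $\varphi_\lambda$.

\subsection{Lifting an admissible map}

\begin{Lemma}\label{lift}
Let $f$ be admissible, and let $N^{C/S}\to N\leftarrow N^{W/S}$ be given.
Then $f$ underlies at most one log morphism over $(S,N)$. It underlies a log
prestable map if and only if, at every point $s$, the log structure $N$ has
the type of $f_s$ and
\begin{equation}\label{relation}
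\log\tau_{i(j)}=l_j\log t_j+\log c_j\quad\text{in $N_s$, for all }j\in J''.
\end{equation}
\end{Lemma}

\begin{proof}
Away from the distinguished nodes, $f^*M_W$ is the pullback of $N$, so there
is exactly one lift. At a distinguished node, a lift is a pair of elements
of $M_C$ lying over $x$ and $y$ with sum $\log\tau$. Up to units, every
element of $M_C$ is $\nu+k\log u$ or $\nu+k\log v$, with $\nu\in N$ and
$k\geq0$. Restricting to the fiber shows that the pair must have the form
\[
l\log u+\log a,\qquad l\log v+\log b .
\]
The condition on the sum is $\log\tau=l\log t+\log(ab)$. Since
$\oN\to\overline M_C$ is injective, it forces $ab\in\co_S^\times$. By part 3
of Proposition \ref{locus}, $a$ and $b$ are then determined and $ab=c_j$. So
a local lift exists exactly when \eqref{relation} holds, and it is unique.
The local lifts therefore glue.

Now assume \eqref{relation}, (i) and (ii). Write $d'_ie_i$ for the class of
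$\log\tau_i$. By \eqref{relation}, the class of $\log t_j$ for $j\in J''$ is
$(d'_{i(j)}/l_j)e_{i(j)}$. By (ii), the remaining $|J'|$ axes contain the
classes of the $|J'|$ other nodes, one each. Also by (ii), the coefficients
on each axis have no common factor. Hence $d_i'=d_i$, and $N$ has the type
of $f_s$.

Conversely, let $N$ have the type of $f_s$. Then (i) and the first half of
(ii) are clear. A free submonoid containing $\varphi_\lambda(P)$ generates
the whole lattice, is saturated in it, and contains a positive multiple of
each basis vector. So it is all of $\oN_s$.
\end{proof}

\section{Stacks}

In this section we prove all of Main Theorem A except the assertion about
obstructions.

\subsection{The stack of sources and targets}\label{base}
Let $\fP$ be the stack of pairs $(C,W)$ in $\fM\times_\Lambda\cB$ together
with $N^{C/S}\to N\leftarrow N^{W/S}$ such that $N$ has some type at every
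point. For a type $\lambda$ put
\[
P_\lambda=\varphi_\lambda^{-1}(\NN^{I\sqcup J'})
\cong\ZZ^{J''}\oplus\NN^{I\sqcup J'},
\qquad P\subset P_\lambda\subset P^{gp}.
\]
A {\em block} of $\lambda$ is an element of $I$ together with all the
$j\in J''$ over it, or a single element of $J'$. Thus there is one block for
each axis of $\NN^{I\sqcup J'}$. Deleting some blocks gives a type on the
remaining indices, which we call a {\em restriction} of $\lambda$.

\begin{Prop}\label{charts}
1. Let $S\to\fM\times_\Lambda\cB$ have charts as in \ref{coord}. The locus
in the pullback $\fP_S$ where the type is a restriction of $\lambda$ is
open, and it is represented by
\[
Z_\lambda=S\times_{\Spec\ZZ[P]}\Spec\ZZ[P_\lambda].
\]
These loci cover $\fP_S$. In particular $\fP$ is algebraic.

2. $\fP$ is flat and a local complete intersection over $\Lambda$. It is
smooth if, on smooth charts of $\cB$, the $\tau_i$ define smooth maps to
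$\Aff^I_\Lambda$.
\end{Prop}

\begin{proof}
1. A $T$-point of $\fP_S$ is a log structure $N$ on $T$, with a homomorphism
$\theta:P\to N$ lying over $(\tau,t)$, that has a type at every point.

Consider the pairs $(N,\theta)$ for which $\theta^{gp}$ restricts to a chart
$P_\lambda\to N$. Such a pair is determined, up to unique isomorphism, by
the composite $P_\lambda\to\co_T$, and every homomorphism extending
$(\tau,t)$ occurs. So these pairs are represented by $Z_\lambda$. At a point
of $Z_\lambda$, the monoid $\oN$ is $\NN^{I\sqcup J'}$ with the axes that
become invertible deleted. Hence the type is a restriction of $\lambda$.

Conversely, suppose that the type of $(N,\theta)$ at a point is a
restriction of $\lambda$. There $P^{gp}\to\oN^{gp}$ is onto, and the inverse
image of $N$ in $P^{gp}$ is the localization of $P_\lambda$ at elements that
map to units. By the chart lemma this localization, and hence $P_\lambda$,
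is a chart nearby. So $Z_\lambda$ is the stated locus, and it is open.

Finally, the type at any point is a restriction of a type on $(I,J)$: let
each missing index form a block by itself.

2. Take $S=S_1\times_\Lambda S_2$, with $S_1$ and $S_2$ smooth charts of
$\fM$ and $\cB$. Since $S_1\to\Aff^J_\Lambda$ is smooth, $Z_\lambda$ is
smooth over $S_2\times_{\Aff^I}\Spec\ZZ[P_\lambda]$. This scheme is cut out
in $S_2\times\GG_m^{J''}\times\Aff^{I\sqcup J'}$ by equations
\[
\chi_i\,\rho_i^{d_i}=\tau_i\qquad(i\in I),
\]
where the $\rho_i$ are affine coordinates and the $\chi_i$ are characters of
the torus. So it is a flat complete intersection over $S_2$. If
$S_2\to\Aff^I_\Lambda$ is smooth, it is smooth over
$\Lambda\times\Spec\ZZ[P_\lambda]$, and hence over $\Lambda$.
\end{proof}

\subsection{The forgetful morphism}

\begin{Thm}\label{finite}
The morphism $\Mlog\to\cM$ is representable, finite and surjective.
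\end{Thm}

\begin{proof}
Let $f$ be an admissible map over $S$, of type $\lambda$ at $s$. Shrink $S$
as in Proposition \ref{locus}. By part 2 of that proposition, the type of
$f$ at any point is the restriction of $\lambda$ to the indices whose
$\tau_i$ or $t_j$ vanishes. Where $t_j$ is a unit, \eqref{relation} follows
from $\tau_{i(j)}=c_jt_j^{l_j}$, so we may impose it everywhere. Moreover
$\kappa_j$ is a unit of $P_\lambda$, so on $Z_\lambda$ the relation
\eqref{relation} says that the monomial $[\kappa_j]$ equals $c_j$. By Lemma
\ref{lift} and Proposition \ref{charts}, the log prestable maps over base
changes of $f$ are therefore represented by
\begin{equation}\label{fiber}
\Spec\ \bigl(\co_S\otimes_{\ZZ[P]}\ZZ[P_\lambda]\bigr)\big/
\bigl([\kappa_j]-c_j:\ j\in J''\bigr).
\end{equation}

Every element of $P_\lambda$ has a positive multiple in
$P+\ker\varphi_\lambda$, and hence one in $P+\sum\ZZ\kappa_j$. Thus every
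monomial in \eqref{fiber} has a power that comes from $\co_S$. As
$P_\lambda$ is finitely generated, \eqref{fiber} is finite over $S$. To get
a point over $s$, send the nonunits of $P_\lambda$ to $0$ and extend
$\kappa_j\mapsto c_j(s)$ to a character of $\ker\varphi_\lambda$.

The automorphism group of $f_s$ acts on the finite fiber of \eqref{fiber},
and the stabilizers are the automorphism groups of the log maps. So a log
prestable map is stable exactly when its underlying map is.
\end{proof}

By Corollary \ref{underlying}, $\Mlog$ is therefore algebraic with
unramified diagonal. Finite morphisms are proper, so the properness
assertion of Main Theorem A follows.

\subsection{Remarks}\label{printed}
1. Suppose that (ii) is imposed with the $\log t_j$ alone, as printed in
\cite{Kim}. The proof of Lemma \ref{lift} is unchanged, and it gives one
extra condition: $J''\to I$ must be onto. This defines an open substack
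$\cM^\circ\subset\cM$, by Proposition \ref{locus}. The printed stack is the
inverse image of $\cM^\circ$ in $\Mlog$. So it is algebraic, it inherits the
obstruction theory of Section \ref{ob}, and it is finite and surjective over
$\cM^\circ$. When $\cM$ is proper, the printed stack is thus proper if and
only if $\cM^\circ$ is closed in $\cM$.

This can fail. Take $X=\Lambda=\Spec\mathbf k$ and $(g,n)=(0,3)$, and let
$\cB$ be the stack of prestable curves of genus $2$. Every admissible map is
constant, by the Riemann--Hurwitz formula, so $\cM=\overline M_{2,1}$. The
printed stack is $M_{2,1}$.

\medskip

2. We took the coordinates in \eqref{adm} from the log structures, as in
\cite[5.2.3]{Kim}. Allowing arbitrary coordinates gives a stack that
contains $\cM$ and has the same geometric points. If that stack is
algebraic, $\cM$ is closed in it by Proposition \ref{locus}, so $\Mlog$ is
finite over it too.

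\section{Perfect Obstruction Theory}\label{ob}

\subsection{A smooth space over the curve}
Let $(C,W,N)$ be an object of $\fP$ over $S$. Write $\Omega^\dagger$ for the
bundle of log differentials of $W/S$ and $T^\dagger$ for its dual. For a
scheme $T$ over $C$, let $V(T)$ be the set of log morphisms
$(T,M_C|_T)\to(W,M_W)$ over $(S,N)$ with the following property. Each point
sent to the singular locus lies over a node, and there the classes of
$\log x,\log y$ go to those of $l\log u,l\log v$, in some order, for some
$l\geq1$. The sheaf $V$ commutes with base change on $S$.

\begin{Lemma}\label{V}
$V$ is an algebraic space, smooth over $C$, and $\Omega_{V/C}$ is the
pullback of $\Omega^\dagger$. Every section of $V\to C$ has an admissible
underlying map.
\end{Lemma}

\begin{proof}
There is a forgetful map $V\to C\times_SW$, and we may work \'etale locally
on its target. Over the smooth locus of $W/S$ this map is an isomorphism.
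The rest of $V$ lies over pairs consisting of a node and a singular point.
So let $U$ and $W'$ be coordinate neighborhoods of a node and of a singular
point.

Two sections of an \'etale sheaf agree on an open set. Hence the condition
that $(\log x,\log y)$ go to $(l\log u,l\log v)$ modulo units defines an
open subfunctor $V_l$. These subfunctors, and their analogues with $u$ and
$v$ interchanged, cover the remaining points.

The functor $V_l$ lies over the open subset of $S$ on which $\log\tau$ and
$l\log t$ have the same class. Restrict to it, and write
$\log\tau=l\log t+\log c$. A point of $V_l$ is then a point of $U\times_SW'$
together with a unit $a$ satisfying \eqref{adm}. In other words, $V_l$ is
the pullback of the \'etale map $W'\to\Spec\co_S[x,y,z]/(xy-\tau)$ along
\[
U\times\GG_m\times\Aff^{r-1}\ni(u,v,a,z)\longmapsto
(au^l,\;ca^{-1}v^l,\;z).
\]
So $V_l$ is smooth over $U$, with \'etale coordinates $a,z$.

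The universal log morphism induces $\Omega^\dagger|_V\to\Omega_{V/C}$. It
sends the basis $d\log x,\,dz$ to the basis $da/a,\,dz$. The last assertion
follows from the description of $V_l$.
\end{proof}

\subsection{The relative theory}\label{relative}
A log stable map over $T$ gives a section of $V$ over $C_T$. Let
$T\subset T'$ be a square-zero extension of affine schemes over $\fP$, with
ideal $\mathfrak a$. Extending the log stable map to $T'$ is the same as
extending the section to $C_{T'}$. Indeed, admissibility is automatic by
Lemma \ref{V}, and the other conditions of \ref{logdef} involve only fibers.
We can now argue as for maps to a smooth variety \cite[\S6]{BF}.

Let $\fC\to\fP$ and $\pi:\mathcal C\to\Mlog$ be the universal curves. The
universal section is a map $\mathcal C\to V$ over $\fC$. Since $\fC/\fP$ is
flat, its differential is a map of ordinary cotangent complexes
\begin{equation}\label{diff}
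f^*\Omega^\dagger=L_{V/\fC}|_{\mathcal C}\longrightarrow
L_{\mathcal C/\fC}=\pi^*L_{\Mlog/\fP}.
\end{equation}
By duality for $\pi$ it corresponds to a map
\[
\phi:E^\bullet=(R\pi_*f^*T^\dagger)^\vee\longrightarrow L_{\Mlog/\fP}.
\]
The complex $E^\bullet$ is perfect of amplitude in $[-1,0]$, because $\pi$
is a proper flat family of curves.

We use the criterion of \cite[Theorem 4.5 and \S7]{BF}. It says that $\phi$
is an obstruction theory if, for all $T\subset T'$ as above, the image of
the obstruction class in $\mathrm{Ext}^1(E^\bullet|_T,\mathfrak a)$ vanishes
exactly when an extension exists, and the extensions then form a torsor
under $\mathrm{Ext}^0(E^\bullet|_T,\mathfrak a)$. By construction, the map
\[
\mathrm{Ext}^k(L_{\Mlog/\fP}|_T,\mathfrak a)\longrightarrow
\mathrm{Ext}^k(E^\bullet|_T,\mathfrak a)
=H^k(C_T,f^*T^\dagger\otimes\mathfrak a)
\]
is pullback to $C_T$ followed by composition with \eqref{diff}. Obstruction
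classes and torsor structures are functorial \cite[III.2.2]{Ill}. So this
map takes those for extending $T\to\Mlog$ to those for extending the section
of the smooth space $V$. The two extension problems are the same, and the
criterion holds.

\subsection{The theory over $\Lambda$}
Let $F^\bullet$ be the cone of the composite
\[
E^\bullet[-1]\longrightarrow L_{\Mlog/\fP}[-1]\longrightarrow
L_{\fP/\Lambda}|_{\Mlog}.
\]
The octahedral axiom gives a map $F^\bullet\to L_{\Mlog/\Lambda}$ with the
same cone as $\phi$. That cone has cohomology only in degrees $\le-2$. By
part 2 of Proposition \ref{charts}, $L_{\fP/\Lambda}$ is perfect of
amplitude in $[-1,1]$, and hence so is $F^\bullet$. Finally
$h^1(F^\bullet)=h^1(L_{\Mlog/\Lambda})=0$, since $\Mlog$ has unramified
diagonal. So $F^\bullet$ has amplitude in $[-1,0]$, and it is a perfect
obstruction theory over $\Lambda$. This completes the proof of Main Theorem
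A. \hfill$\Box$

\section{Chain Type}\label{chain}

\subsection{}
Now let $\Lambda=\Spec\mathbf k$, let $X$ be a smooth projective variety of
dimension $r$, and let $\cB=\fX$. Its objects are \'etale locally pulled
back from the universal families $X[n]^+\to X[n]$ of \cite{FM}. The $X[n]$
are smooth charts of $\fX$ with normal crossings boundary
\cite[\S2]{KKO}. So $\fP$ is smooth, by Proposition \ref{charts}.

An FM space has {\em chain type} if its components form a chain starting
from the one that dominates $X$. We call the last component the {\em end}.
It is $\PP^r$, unless the space is $X$ itself. The {\em essential part} of a
prestable curve of genus one is its smallest subcurve of genus one.

The stack of Main Theorem B consists of the log stable maps with
$(g,n)=(1,0)$ and class $\beta\ne0$ whose target has chain type and whose
essential part maps nonconstantly into the end \cite[8.1]{Kim}. Such a curve
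runs from the first component to the last, so the two versions of minimality
agree. Let $\cK\subset\cM$ be the stack of underlying maps. By Main Theorem
A, it suffices to show that $\cK$ is open in $\cM$ and proper, and to prove
the smoothness assertion.

\subsection{Chains as expansions}\label{expansions}
Let $\cY$ be the blowup of $X\times X\times\Aff^1$ along $\Delta\times0$,
with exceptional divisor $Q$. It is a family over the first and last
factors, and it maps to $X$ by the second. For $\sigma:S\to X$ and
$\tau\in\co(S)$, let $Y(\sigma,\tau)$ be its pullback to $S$. Let $Y^\circ$
be the open subset obtained by removing the first component from every
singular fiber. If $z$ is a system of \'etale coordinates on $X$, then
\[
w=(z-z(\sigma))/\tau ,
\]
pulled back from $\cY$, is a system of coordinates on $Y^\circ$ near the
singular fibers.

Near a chain with $m$ screens, $X[n]^+$ is obtained from $X[n]\times X$ by
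blowing up, for $k=1,\dots,m$ in turn, the locus $\tau_k=0$ in the proper
transform of one section $\sigma$ \cite[2.2, 2.3]{KKO}. The map
$(\sigma,\tau_1,\dots,\tau_m)$ to $X\times\Aff^m$ is smooth there. Performed
over $X\times\Aff^m$, these blowups have charts $x_ky_k=\tau_k$ glued by
$y_kx_{k+1}=1$. These are the charts of Li's standard expansion of
$\cY\to\Aff^1$ \cite[\S1]{Li}. So, \'etale locally, the chain type FM spaces
are exactly the expansions
\[
W\longrightarrow Y(\sigma,\tau),\qquad\tau=\tau_1\cdots\tau_m ,
\]
where the map contracts the intermediate components. Replacing $z(\sigma)$
by $z(\sigma)+\tau b$ and $\tau_m$ by $\mu\tau_m$, with $\mu$ a unit,
changes none of the centers. It therefore identifies the two spaces $Y$
together with their expansions, and it replaces $w$ by $(w-b)/\mu$.

We use the following theorem \cite[Theorem 0.1]{Li}. {\em Consider a flat
projective family over a smooth curve, with smooth total space, whose only
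singular fiber is a union of two smooth varieties meeting transversally in
an irreducible divisor. The admissible maps of given genus and degree to its
expansions, with finitely many automorphisms over the family, form a DM
stack proper over the curve.}

We apply it to $\cY\to\Aff^1$, keeping the open and closed substack of maps
contracted by the first projection to $X$. For these the degree is
determined by $\beta$, because $\co(Q)$ has degree zero on the curve.
Indeed, if $k_1,\dots,k_m$ are the total contact orders along the double
loci, the components of $W$ contribute
$k_1,\,k_2-k_1,\,\dots,\,k_m-k_{m-1},\,-k_m$.

\subsection{Proof of Main Theorem B}
Let $\Sigma(C)$ be the finite set of generic points and nodes of the
essential part of $C$. For an admissible map to an expansion of $Y$ over a
field, the essential part maps nonconstantly into the end if and only if
\begin{equation}\label{center}
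\text{the image of $\Sigma(C)$ in $Y$ lies in $Y^\circ$ and contains a
nonclosed point.}
\end{equation}

Under \eqref{center}, stability over $X$ is equivalent to stability over
$Y$. To see this, let $Y$ be singular. A noncontracted component of the
essential part meets the hyperplane at infinity of the end at a node not in
$\Sigma(C)$. So its normalization has genus one and a special point, or
genus zero and at least three. The identity component of the automorphism
group over $X$ therefore fixes it, and its image, pointwise. The
automorphisms of the end are the maps $w\mapsto\mu w+b$, and only the
identity fixes two points of $Y^\circ$. So the identity component acts
trivially on $Y$.

Let $R$ be a complete DVR with algebraically closed residue field,
uniformizer $\varpi$ and fraction field $K$. We pass to finite extensions
freely. We need two facts about a prestable curve $C$ of genus one over $R$,
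with closed fiber $C_0$.
\begin{enumerate}
\item[(a)] A node of $C_K$ is separating if and only if its specialization
is. Hence every point of $\Sigma(C_K)$ specializes to a point of
$\Sigma(C_0)$. Also, near any point of the essential part of $C_0$ other
than a separating node, $C$ is the closure of the essential part of $C_K$.
\item[(b)] Any two prestable models of $C_K$ are dominated by a third. A
domination contracts trees of rational curves, so it maps $\Sigma$ onto
$\Sigma$ in the closed fibers.
\end{enumerate}

\medskip

{\em Openness.} Having chain type is an open condition. Condition
\eqref{center} is constructible, and it is stable under generization by (a).
So $\cK$ is open in $\cM$. It is of finite type, since it is covered by the
locus \eqref{center} in Li's stack.

\medskip

{\em Properness.} Let $f:C_K\to W_K$ be a $K$-point of $\cK$, and let $Y_K$
be $W_K$ with the intermediate components contracted. A {\em model} of $Y_K$
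is a space $Y(\sigma,\tau)$ over $R$ whose generic fiber is identified with
$Y_K$ over $X$. Call it {\em centered} if, for some prestable model $C$, the
rational map $C\dashrightarrow Y$ is defined at $\Sigma(C_0)$ and satisfies
\eqref{center} there. By (b), this then holds for every $C$ on which the map
is defined at $\Sigma(C_0)$. We claim that there is exactly one centered
model, up to the identifications of \ref{expansions}.

Choose $C$ so that the map to $X$ extends. Suppose first that $Y_K=X_K$. If
the essential part of $C_0$ is not contracted in $X$, then $X_R$ is centered
and no other model is. If it is contracted to a point $p$, a centered model
must be a blowup at $p$, and we let $w=z$ be \'etale coordinates vanishing
at $p$. If instead $Y_K$ is singular, let $w$ be the coordinates on
$Y^\circ$ for any one model. In both of these cases the candidate models are
given by coordinates
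\[
w'=(w-w_0)/\rho,\qquad w_0\in K^r,\quad\rho\in K^\times,
\]
where $w_0$ and $\rho$ must be divisible by $\varpi$ if $Y_K=X_K$. Such a
model is centered exactly when, on a suitable $C$, the function $w'$ is
regular at $\Sigma(C_0)$ and nonconstant on the essential part of $C_0$.

For existence, take a section $q$ of $C$ through a smooth point of $C_0$ on
its essential part. Let $\co$ be the product of the local rings of $C$ at
this point and at $\Sigma(C_0)$. By (a), $w$ lies in $\co[1/\varpi]^r$ and
is not constant. Put $w_0=w(q)$, and let $\rho$ be the highest power of
$\varpi$, possibly negative, that divides $w-w_0$ in $\co^r$. Then $w'$ is
regular. On the essential part of $C_0$ it vanishes at $q$ but not
identically, so it is nonconstant. If $Y_K=X_K$, then $\varpi$ divides $w$,
and hence $w_0$ and $\rho$.

For uniqueness, let $w'$ and $w''=\mu w'+b$ both give centered models. By
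(b) we can compare them on the same $C$. By symmetry we may assume
$\mu\in R$. Regularity gives $b\in R^r$, and then $\mu$ is a unit because
$w''$ is nonconstant. This proves the claim.

The extensions of $f$ in $\cK(R)$ are now exactly its extensions as a stable
map to expansions of the centered model. By Li's theorem such an extension
exists and is unique up to unique isomorphism. So $\cK$ is proper.

\medskip

{\em Smoothness.} The log tangent bundle of $\cY$ over $X\times\Aff^1$ is
$T_X(-Q)$, with $T_X$ pulled back from the second factor. Indeed, in the
chart with coordinates $w$ we have $\partial_w=\tau\partial_z$, and $\tau$
is an equation of $Q$. In a chart
\[
z-z(\sigma)=x\,(1,\theta_2,\dots,\theta_r),\qquad \tau=xy,
\]
the fields $x\partial_x-y\partial_y$ and $\partial_{\theta_k}$ map to a
basis of $x\,T_X$, and $x$ is an equation of $Q$. The charts of
\ref{expansions} show that the log tangent bundle of an expansion is pulled
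back from $Y$.

For $X=\PP^r$, the Euler sequence therefore makes $f^*T^\dagger$ a quotient
of $A^{\oplus(r+1)}$, where $A$ is the pullback to $C$ of $\co_X(1)(-Q)$.
The latter bundle is nef on the blowup of $\PP^r$ at a point and ample on
the end. So $A$ has nonnegative degree on every component of $C$, and
positive degree on the essential part $G$. Rational tails then contribute
nothing to $H^1$. Since $\omega_G$ is trivial,
\[
H^1(C,A)=H^1(G,A)=H^0(G,A^{-1})^\vee=0 .
\]
Hence $H^1(C,f^*T^\dagger)=0$. By \ref{relative} the stack is smooth over
$\fP$, and so over $\mathbf k$. \hfill$\Box$

\begin{thebibliography}{AMW}

\bibitem[AMW]{AMW} D. Abramovich, S. Marcus and J. Wise, {\em Comparison
theorems for Gromov--Witten invariants of smooth pairs and of
degenerations}, Ann. Inst. Fourier 64 (2014); arXiv:1207.2085.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, {\em The intrinsic normal
cone}, Invent. Math. 128 (1997).

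\bibitem[C]{Chen} Q. Chen, {\em The degeneration formula for logarithmic
expanded degenerations}, J. Algebraic Geom. 23 (2014); arXiv:1009.4378.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, {\em A compactification of
configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[GS]{GS} M. Gross and B. Siebert, {\em Logarithmic Gromov--Witten
invariants}, J. Amer. Math. Soc. 26 (2013); arXiv:1102.4322.

\bibitem[HM]{HM} J. Harris and D. Mumford, {\em On the Kodaira dimension of
the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[I]{Ill} L. Illusie, {\em Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem[KF]{FK} F. Kato, {\em Log smooth deformation and moduli of log
smooth curves}, Internat. J. Math. 11 (2000).

\bibitem[KK]{KK} K. Kato, {\em Logarithmic structures of
Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory,
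Johns Hopkins Univ. Press, 1989.

\bibitem[Kim]{Kim} B. Kim, {\em Logarithmic stable maps}, Adv. Stud. Pure
Math. 59 (2010); arXiv:0807.3611.

\bibitem[KKO]{KKO} B. Kim, A. Kresch and Y.-G. Oh, {\em A compactification
of the space of maps from curves}, Trans. Amer. Math. Soc. 366 (2014);
arXiv:1105.6143.

\bibitem[Li]{Li} J. Li, {\em Stable morphisms to singular schemes and
relative stable morphisms}, J. Differential Geom. 57 (2001);
arXiv:math/0009097.

\bibitem[Mo]{Mo} S. Mochizuki, {\em The geometry of the compactification of
the Hurwitz scheme}, Publ. Res. Inst. Math. Sci. 31 (1995).

\bibitem[MR]{MR} S. Molcho and E. Routis, {\em Localization for logarithmic
stable maps}, arXiv:1410.7884.

\bibitem[O1]{O1} M. Olsson, {\em Universal log structures on semi-stable
varieties}, Tohoku Math. J. 55 (2003).

\bibitem[O2]{O2} M. Olsson, {\em Logarithmic geometry and algebraic stacks},
Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

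\bibitem[O3]{O3} M. Olsson, {\em The logarithmic cotangent complex}, Math.
Ann. 333 (2005).

\bibitem[W]{Wise} J. Wise, {\em Moduli of morphisms of logarithmic schemes},
Algebra Number Theory 10 (2016).

\end{thebibliography}

\end{document}
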